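\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{step}{Step}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\def\rr{\mathbb{R}}
\def\rn{\mathbb{R}^n}
\def\SB{\mathbb{S}}
\def\eps{\epsilon}
\def\crit{2^\sharp}
\def\pa{\psi_\alpha}
\def\I{\mathcal{I}}
\def\HH{\mathcal{H}}
\def\Vol{\mathrm{Vol}_g}
\def\re{\mathrm{Re}\,}
\def\gen{\mathrm{gen}}

\title[Critical Dirac equations on closed manifolds]{Infinitely many solutions for critical Dirac equations on closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the spinorial Brezis--Nirenberg equation
$$D\psi=\lambda\psi+|\psi|^{\frac{2}{n-1}}\psi\hbox{ in }M$$
has solutions of arbitrarily large energy, for every $\lambda>0$ and on every closed spin manifold of dimension $n\geq 4$. The number of solutions grows at least linearly with the energy. After adding a suitable subcritical power, the same holds for all $n\geq 2$ and all $\lambda\in\rr$. These results follow from an a priori bound at every energy level, which rests on the pointwise control
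$$|\pa(x)|\leq C+C\sum_{i=1}^N\frac{\mu_{i,\alpha}^{\frac{n-1}{2}}}{(\mu_{i,\alpha}+d_g(x,x_{i,\alpha}))^{n-1}}$$
of arbitrary sequences of solutions with bounded energy. To obtain it, we view the nonlinearity as a small Hardy potential with several poles.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and statement of the main results}
Let $(M,g)$ be a closed Riemannian spin manifold of dimension $n\geq 2$, with spinor bundle $\SB$ and Dirac operator $D$. Given $\lambda\in\rr$, we study the spinors $\psi\in C^1(M,\SB)$ such that
\begin{equation}\label{eq:bn}
D\psi=\lambda\psi+|\psi|^{\crit-2}\psi\hbox{ in }M,
\end{equation}
where $\crit:=\frac{2n}{n-1}$ is the limiting exponent for the embedding of $H^{1/2}$ into Lebesgue spaces. They are critical points of the energy
$$J(\psi):=\frac12\int_M\langle D\psi-\lambda\psi,\psi\rangle\,dv_g-\frac{1}{\crit}\int_M|\psi|^{\crit}\,dv_g,$$
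and $J(\psi)=\frac{1}{2n}\int_M|\psi|^{\crit}dv_g$ for every solution.

\begin{defi} The orbit of a solution $\psi$ is the set of solutions $\{e^{i\theta}\psi,\ \theta\in\rr\}$. We write $\mathcal N(E)\in\mathbb N\cup\{\infty\}$ for the number of orbits with energy in $(0,E]$.
\end{defi}

For $\lambda=0$, equation \eqref{eq:bn} is the conformally invariant spinorial Yamabe equation, see Ammann \cite{ammann}. For $\lambda>0$, it is the first-order counterpart of the problem of Brezis--Nirenberg \cite{BN}. Because of bubbling, the Palais--Smale condition is guaranteed only below the level $E_\star:=\frac{1}{2n}\left(\frac n2\right)^n\omega_n$, where $\omega_n$ is the volume of the unit $n$-sphere. Our first result produces solutions beyond any energy level.

\begin{theorem}\label{th:1}[Infinitely many solutions] Let $(M,g)$ be a closed spin manifold of dimension $n\geq 4$, and let $\lambda>0$. Then \eqref{eq:bn} has a sequence of solutions $(\psi_m)_m$ with $J(\psi_m)\to+\infty$. Moreover, for every $\Lambda>0$,
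\begin{equation}\label{eq:count}
\mathcal N\left(\frac{\Lambda^n}{2n}\Vol(M)\right)\geq \#\{\hbox{eigenvalues of }D\hbox{ in }(\lambda,\lambda+\Lambda]\},
\end{equation}
the eigenvalues being counted with their complex multiplicity.
\end{theorem}

By Weyl's law, \eqref{eq:count} gives $\mathcal N(E)\geq cE$ for large $E$. Theorem \ref{th:1} is a case of Theorem \ref{th:mult} in Section \ref{sec:gene}, which allows any operator of Dirac type and a matrix potential.

\smallskip\noindent Isobe \cite{isobe} found one nontrivial solution of \eqref{eq:bn} when $n\geq 4$ and $\lambda>0$ is not an eigenvalue. Bartsch--Xu \cite{BX} extended this to all $n\geq2$ and $\lambda>0$. In the spirit of Cerami--Fortunato--Struwe \cite{CFS}, they also obtained the count \eqref{eq:count} in the range $\frac{\Lambda^n}{2n}\Vol(M)<E_\star$, which gives finitely many orbits. Infinitely many solutions are known for subcritical nonlinearities (Isobe \cite{isobe:sub}) and in symmetric situations, for instance on flat tori or, for $\lambda=0$, on the round sphere (Maalaoui \cite{maalaoui}). To our knowledge, whether \eqref{eq:bn} has infinitely many solutions on a general manifold was open for every $n$ and every $\lambda$.

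\smallskip\noindent The scalar model of Theorem \ref{th:1} is the theorem of Devillanova--Solimini \cite{DS} on Euclidean domains of dimension $n\geq 7$. V\'etois \cite{vetois} carried it over to locally conformally flat manifolds. Theorem \ref{th:1} needs no assumption on the metric.

\medskip\noindent A subcritical term gives access to the dimensions $2$ and $3$ and to all real $\lambda$.

\begin{theorem}\label{th:2}[Subcritical perturbation] Let $(M,g)$ be a closed spin manifold of dimension $n\geq 2$. Let $\lambda\in\rr$, $a>0$ and $\max\{2,\frac{n+1}{n-1}\}<p<\crit$. Then the conclusions of Theorem \ref{th:1} hold for
$$D\psi=\lambda\psi+a|\psi|^{p-2}\psi+|\psi|^{\crit-2}\psi\hbox{ in }M,$$
with the energy $J(\psi)-\frac ap\int_M|\psi|^p\,dv_g$.
\end{theorem}

For $n\geq3$, all exponents $p\in(2,\crit)$ are allowed. This is the model equation of \cite{BX}, where the existence results leave out the nonpositive eigenvalues $\lambda$. We do not settle the multiplicity question for the unperturbed equation \eqref{eq:bn} when $n\in\{2,3\}$ or $\lambda\leq0$. Behind both theorems is the absence of blow-up at bounded energy.

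\begin{theorem}\label{th:3}[A priori bound] Let $(M,g)$ be a closed spin manifold of dimension $n\geq4$. Let $E>0$ and let $K\subset\rr\setminus\{0\}$ be compact. Then the set of solutions of \eqref{eq:bn} with $\lambda\in K$ and $J(\psi)\leq E$ is compact in $C^1(M,\SB)$.
\end{theorem}

The value $\lambda=0$ must be excluded, as the conformal group of the round sphere shows. Theorem \ref{th:3} is contained in Theorem \ref{th:bound}, whose main ingredient is the following estimate.

\begin{theorem}\label{th:c0}[Pointwise control] Let $n\geq2$ and $L>0$. Let $(\pa)_{\alpha\in\mathbb N}$ be a sequence in $C^1(M,\SB)$ such that
\begin{equation}\label{hyp:L}
|D\pa|\leq L\left(1+|\pa|^{\crit-1}\right)\hbox{ in }M\hbox{ and }\Vert\pa\Vert_{\crit}\leq L.
\end{equation}
Then, along a subsequence, there are $N\geq0$ peaks $(x_{i,\alpha},\mu_{i,\alpha})_\alpha$, in the sense of Definition \ref{def:peak}, and a constant $C>0$ such that
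\begin{equation}\label{est:c0}
|\pa(x)|\leq C+C\sum_{i=1}^N\frac{\mu_{i,\alpha}^{\frac{n-1}{2}}}{(\mu_{i,\alpha}+d_g(x,x_{i,\alpha}))^{n-1}}\hbox{ for all }x\in M\hbox{ and all }\alpha.
\end{equation}
\end{theorem}

The rate $1-n$ is the decay rate of the entire solutions, see Borrelli--Frank \cite{BF}. For scalar second-order equations, estimates of this kind are due to Druet--Hebey--Robert \cite{DHR} for positive solutions and to Premoselli \cite{premoselli} without a sign condition. For polyharmonic operators, they were proved by Robert \cite{robert1,robert2} and by Carletti--Premoselli \cite{CP}. The latter deduce a priori bounds on Euclidean domains.

\medskip\noindent We follow the idea by which Robert \cite{robert1} dispenses with the maximum principle. The equation is read as a linear one with potential $|\pa|^{\crit-2}$. Away from the cores of the bubbles, this potential is a small multiple of a Hardy potential, here the inverse of the distance to the peaks. Such a potential changes the decay of the Green's function by an arbitrarily small power only. This gives an almost sharp estimate, and one more use of Green's formula makes it sharp.

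\smallskip\noindent We then write a Pohozaev identity around the widest peak, of size $\mu$, on a ball of radius $\delta\sqrt\mu$ whose boundary avoids the other peaks. This choice of scale comes from \cite{DS}. The term in $\lambda$ contributes at least $c\mu$. The boundary terms are $O(\mu^{\frac{n-1}2})$, which is negligible when $n\geq4$, and the curvature terms are $O(\delta^2\mu)$. For operators of even order, the Weyl tensor competes with the lower-order terms \cite{robert1}. For a first-order operator it does not, and so we need no information on the profiles of the bubbles.

\medskip\noindent Peaks are introduced in Section \ref{sec:peak}, and the general statements are in Section \ref{sec:gene}. Section \ref{sec:prelim} lists what an energy bound provides. We prove Theorem \ref{th:c0} in Section \ref{sec:strong}, using the linear estimates of Section \ref{sec:hardy}. The Pohozaev identity of Section \ref{sec:poho} gives the a priori bound in Section \ref{sec:appli}, and the solutions are constructed in Section \ref{sec:minmax}. The Appendix recalls the elliptic theory that we use.

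\smallskip{\it Notations:} From now on, $M$ need not be spin. We take for $\SB$ any Hermitian bundle with a metric connection $\nabla$ and a parallel skew-Hermitian Clifford multiplication, and $D:=\sum_je_j\cdot\nabla_{e_j}$, see \cite{LM}. The letters $c$ and $C$ stand for positive constants that are independent of $\alpha$ and may vary. Integrals over subsets of $M$ are taken with respect to $dv_g$. We set $2_\sharp:=\frac{2n}{n+1}$. This is the conjugate exponent of $\crit$, and $W^{1,2_\sharp}\subset L^{\crit}$.

\section{The notion of peak}\label{sec:peak}
In this section, $(\pa)_\alpha$ satisfies \eqref{hyp:L}. Let $y_\alpha\in M$ and $r_\alpha>0$ with $r_\alpha\to0$. We choose orthonormal bases of $T_{y_\alpha}M$ and $\SB_{y_\alpha}$, and we trivialize $\SB$ by parallel transport along the geodesics issued from $y_\alpha$. The rescaling of $\pa$ at $(y_\alpha,r_\alpha)$ is
$$\tilde\psi_\alpha(X):=r_\alpha^{\frac{n-1}{2}}\pa(\exp_{y_\alpha}(r_\alpha X)),\qquad |X|<i_g(M)/r_\alpha,$$
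where $i_g(M)$ is the injectivity radius.

\begin{lemma}\label{lem:resc} Along a subsequence, $\tilde\psi_\alpha$ converges to some $\Psi\in L^{\crit}(\rn)$ in $L^s_{loc}(\rn)$ for all $s<\crit$. If $(\tilde\psi_\alpha)_\alpha$ is uniformly bounded on a ball centered at $0$, then the convergence is uniform near $0$. Finally, there is $c_0=c_0(n,L)>0$ such that either $\Psi\equiv0$ or $\int_{\rn}|\Psi|^{\crit}dX\geq c_0$.
\end{lemma}
\begin{proof} In the variable $X$, the operator $r_\alpha D$ becomes an operator $D_\alpha$. Along a subsequence, its coefficients converge in $C^\infty_{loc}$ to those of a Euclidean Dirac operator $D_\xi$. By \eqref{hyp:L}, $(\tilde\psi_\alpha)_\alpha$ is bounded in $L^{\crit}_{loc}$ and
$$|D_\alpha\tilde\psi_\alpha|\leq L\left(r_\alpha^{\frac{n+1}2}+|\tilde\psi_\alpha|^{\crit-1}\right).$$
By Theorem \ref{th:reg}(a), it is bounded in $W^{1,2_\sharp}_{loc}$. It is also bounded in every $W^{1,s}$ near $0$ under the additional assumption. Both convergence statements follow from Rellich's theorem, and $\Vert\Psi\Vert_{\crit}\leq L$ by Fatou's lemma.

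We have $|\tilde\psi_\alpha|^{\crit-1}\to|\Psi|^{\crit-1}$ in $L^1_{loc}$, while $D_\alpha\tilde\psi_\alpha\rightharpoonup D_\xi\Psi$ in $L^{2_\sharp}_{loc}$. Hence $|D_\xi\Psi|\leq L|\Psi|^{\crit-1}$. Theorem \ref{th:reg}(c) gives $\Vert\Psi\Vert_{\crit}\leq C(n)L\Vert\Psi\Vert_{\crit}^{\crit-1}$, whence the alternative.
\end{proof}

\begin{defi}\label{def:peak} A sequence $(x_\alpha,\mu_\alpha)_\alpha$ in $M\times(0,1]$ with $\mu_\alpha\to0$ is a \underline{peak} if the rescalings at $(x_\alpha,\mu_\alpha)$ converge, as in Lemma \ref{lem:resc}, to a profile $\Psi\not\equiv0$. Two peaks $(x_\alpha,\mu_\alpha)_\alpha$ and $(x'_\alpha,\mu'_\alpha)_\alpha$ are \underline{independent} if
$$\frac{\mu_\alpha}{\mu'_\alpha}+\frac{\mu'_\alpha}{\mu_\alpha}+\frac{d_g(x_\alpha,x'_\alpha)}{\mu_\alpha+\mu'_\alpha}\to+\infty.$$
\end{defi}

\begin{proposition}\label{prop:finite} No subsequence of $(\pa)_\alpha$ has more than $L^{\crit}/c_0$ pairwise independent peaks.
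\end{proposition}
\begin{proof} Consider $N$ such peaks $(x_{i,\alpha},\mu_{i,\alpha})_\alpha$, with profiles $\Psi_i$. We may assume that all the ratios $\mu_{j,\alpha}/\mu_{i,\alpha}$ converge in $[0,+\infty]$. Given $R>0$, let $\Omega_{i,\alpha}$ be the ball $B_{R\mu_{i,\alpha}}(x_{i,\alpha})$ from which we remove the balls $B_{R\mu_{j,\alpha}}(x_{j,\alpha})$ with $\mu_{j,\alpha}/\mu_{i,\alpha}\to0$.

By independence, the sets $\Omega_{i,\alpha}$ are pairwise disjoint for large $\alpha$. The part removed from the $i$-th ball has volume $o(\mu_{i,\alpha}^n)$. Fatou's lemma therefore gives
$$\sum_{i=1}^N\int_{B_R(0)}|\Psi_i|^{\crit}dX\leq\liminf_{\alpha\to\infty}\sum_{i=1}^N\int_{\Omega_{i,\alpha}}|\pa|^{\crit}\leq L^{\crit}.$$
Letting $R\to+\infty$, we obtain $Nc_0\leq L^{\crit}$.
\end{proof}

\section{More general results}\label{sec:gene}
We fix $a\geq0$ and $p\in(2,\crit)$. When $a=0$, the exponent $p$ is only an auxiliary parameter. For $T\in[1,+\infty]$ and $s\geq0$, we set
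$$f_T(s):=as^{p-2}+s^{p-2}\min\{s,T\}^{\crit-p}\hbox{ and }F_T(s):=\int_0^sf_T(t)t\,dt.$$
Thus $f_\infty(s)=as^{p-2}+s^{\crit-2}$, and $f_T=f_\infty$ on $[0,T]$. Given a $C^1$ field $H$ of Hermitian endomorphisms of $\SB$, we consider the equation
\begin{equation}\label{eq:T}
D\psi=H\psi+f_T(|\psi|)\psi\hbox{ in }M,
\end{equation}
whose energy is
$$J_T(\psi):=\frac12\int_M\langle D\psi-H\psi,\psi\rangle-\int_MF_T(|\psi|).$$
The equation of interest corresponds to $T=\infty$. It is subcritical when $T<\infty$.

\subsection{Generalization of Theorem \ref{th:3}}
\begin{theorem}\label{th:bound} Let $E,L_0>0$. There is $C_E>0$ with the following property. Let $\Vert H\Vert_{C^1}\leq L_0$ and $T\in[1,+\infty]$, and assume one of the following:
\begin{itemize}
\item[(i)] $n\geq4$, $a=0$ and $H\geq L_0^{-1}\mathrm{Id}$;
\item[(ii)] $n\geq2$, $a>0$ and $p>\frac{n+1}{n-1}$;
\item[(iii)] $n\geq4$, $a=0$, $T=\infty$ and $H\leq-L_0^{-1}\mathrm{Id}$.
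\end{itemize}
Then every solution $\psi\in C^1(M,\SB)$ of \eqref{eq:T} with $J_T(\psi)\leq E$ satisfies $\Vert\psi\Vert_\infty\leq C_E$.
\end{theorem}
The constant $C_E$ does not depend on $T$. Theorem \ref{th:3} follows from (i), (iii) and Theorem \ref{th:reg}(a), which turns the $L^\infty$ bound into a $C^{1,\theta}$ bound.

\subsection{Generalization of Theorems \ref{th:1} and \ref{th:2}}
The operator $A:=D-H$ is self-adjoint and has discrete spectrum. This spectrum is unbounded from above, because the principal symbol has positive eigenvalues. Let $0<\lambda_1\leq\lambda_2\leq\cdots$ be the positive eigenvalues of $A$, repeated according to their complex multiplicity. We set
$$E_m:=\frac{\lambda_m^n}{2n}\Vol(M).$$

\begin{theorem}\label{th:mult} Assume that (i) or (ii) holds for some $L_0$, and take $T=\infty$. Then, for every $m\geq1$, equation \eqref{eq:T} has at least $m$ orbits of solutions with energy in $(0,E_m]$. Moreover, it has solutions of arbitrarily large energy.
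\end{theorem}
Taking $H=\lambda\,\mathrm{Id}$ gives Theorems \ref{th:1} and \ref{th:2}.

\section{Preliminary material: bounds given by the energy}\label{sec:prelim}
The function $f_T(s)s^{2-p}$ is nondecreasing, and $(f_T(s)-as^{p-2})s^{2-\crit}$ is nonincreasing. By integration, for all $s\geq0$,
\begin{equation}\label{ineq:F}
pF_T(s)\leq f_T(s)s^2\quad\hbox{and}\quad 2nF_T(s)-(n-1)f_T(s)s^2\geq a\kappa_ps^p,
\end{equation}
where $\kappa_p:=\frac{2n}p-(n-1)>0$. We also have
\begin{equation}\label{ineq:f}
s^{p-2}\leq f_T(s)\leq(1+a)s^{\frac2{n-1}}\hbox{ for }s\geq1.
\end{equation}

\begin{lemma}\label{lem:energy} Let $\psi\in C^1(M,\SB)$ solve \eqref{eq:T}, with $\Vert H\Vert_{C^1}\leq L_0$ and $J_T(\psi)\leq E$. Then there is $L>0$, independent of $\psi$, $H$ and $T$, such that $\psi$ satisfies \eqref{hyp:L} and
\begin{equation}\label{bnd:energy}
\int_M\left(|\psi||\nabla\psi|+f_T(|\psi|)|\psi|^2\right)\leq L.
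\end{equation}
\end{lemma}
\begin{proof} The pointwise inequality in \eqref{hyp:L} comes from \eqref{ineq:f}. By the equation and \eqref{ineq:F},
$$J_T(\psi)=\int_M\left(\frac12f_T(|\psi|)|\psi|^2-F_T(|\psi|)\right)\geq\left(\frac12-\frac1p\right)\int_Mf_T(|\psi|)|\psi|^2.$$
So the last integral is bounded, and so is $\Vert\psi\Vert_2$ by \eqref{ineq:f}. For $s\geq1$, \eqref{ineq:f} also gives
$$(f_T(s)s)^{2_\sharp}=f_T(s)s^2\left(f_T(s)^{n-1}s^{-2}\right)^{\frac1{n+1}}\leq Cf_T(s)s^2.$$
Hence $\Vert D\psi\Vert_{2_\sharp}\leq C$. By Theorem \ref{th:reg}(a) and Sobolev's inequality, $\Vert\nabla\psi\Vert_{2_\sharp}+\Vert\psi\Vert_{\crit}\leq C$. H\"older's inequality then gives \eqref{bnd:energy}.
\end{proof}

\section{Strong pointwise control: proof of Theorem \ref{th:c0}}\label{sec:strong}
By Proposition \ref{prop:finite}, there is a largest integer $N\geq0$ such that some subsequence of $(\pa)_\alpha$ has $N$ pairwise independent peaks $(x_{i,\alpha},\mu_{i,\alpha})_\alpha$, $1\leq i\leq N$. We restrict to this subsequence. Then \emph{no further subsequence has a peak that is independent of these $N$ peaks}.

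To account for the constant in \eqref{est:c0}, we add an index $i=0$, with $\mu_{0,\alpha}:=1$ and $x_{0,\alpha}$ any fixed point. Dropping $\alpha$ from the notation, we set
\begin{equation}\label{def:rho}
\rho_i(x):=\mu_i+d_g(x,x_i),\qquad\rho:=\min_{0\leq i\leq N}\rho_i,\qquad B_i:=\mu_i^{\frac{n-1}2}\rho_i^{1-n}.
\end{equation}
The functions $\rho_i$ and $\rho$ are $1$-Lipschitz, and $c\leq B_0\leq1$. The potential is $W_\alpha:=|\pa|^{\frac2{n-1}}$.

\begin{step}\label{step:weak} There is $C_1>0$ such that $\rho W_\alpha\leq C_1$ in $M$ for all $\alpha$.
\end{step}
\begin{proof} Let $y_\alpha$ be a maximum point of $\rho W_\alpha$, and suppose that the maximum tends to $+\infty$ along a subsequence. Set $r_\alpha:=W_\alpha(y_\alpha)^{-1}$. Then $r_\alpha=o(\rho(y_\alpha))$, and in particular $r_\alpha\to0$.

On $B_{r_\alpha}(y_\alpha)$, we have $\rho\geq\rho(y_\alpha)/2$ for large $\alpha$, hence $W_\alpha\leq2/r_\alpha$. The rescalings at $(y_\alpha,r_\alpha)$ are thus bounded on the unit ball and have norm $1$ at the origin. By Lemma \ref{lem:resc}, $(y_\alpha,r_\alpha)_\alpha$ is a peak along a subsequence. Since $(\mu_i+d_g(y_\alpha,x_i))/r_\alpha\to+\infty$ for all $i$, it is independent of the $N$ given peaks. This is impossible.
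\end{proof}

\begin{step}\label{step:small} For every $\eps>0$, there are $K,R\geq1$ such that, for all $\alpha$,
\begin{equation}\label{est:small}
|\pa|^{\crit-1}\leq\frac\eps\rho|\pa|+K\sum_{i=0}^N\mu_i^{-\frac{n+1}2}{\bf 1}_{\{\rho_i\leq R\mu_i\}}\hbox{ in }M.
\end{equation}
\end{step}
\begin{proof} We first show that there is $R\geq1$ such that, whenever $\rho(y)W_\alpha(y)\geq\eps$, some $i\in\{0,\dots,N\}$ satisfies
\begin{equation}\label{eq:core}
\rho_i(y)\leq R\mu_i\hbox{ and }\rho(y)\geq\mu_i/R.
\end{equation}
Otherwise, for each integer $R$, there are $\alpha=\alpha_R$ and $y=y_R$ such that $\rho(y)W_\alpha(y)\geq\eps$ and \eqref{eq:core} fails for all $i$. Set $r_R:=\rho(y_R)$. The failure for $i=0$ gives $r_R<1/R$ for large $R$. This forces $\alpha_R\to\infty$, since $\min_M\rho>0$ for each fixed $\alpha$.

On $B_{r_R/2}(y_R)$, we have $\rho\geq r_R/2$, hence $W_\alpha\leq2C_1/r_R$ by Step \ref{step:weak}. The rescalings at $(y_R,r_R)$ are thus bounded near the origin, where their norm is at least $\eps^{\frac{n-1}2}$. By Lemma \ref{lem:resc}, they define a peak along a subsequence. For each $i\geq1$, we have either $\rho_i(y_R)>R\mu_i$ or $r_R<\mu_i/R$. So this peak is independent of the $N$ given ones, which is impossible.

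Now $|\pa|^{\crit-1}=W_\alpha|\pa|=W_\alpha^{\frac{n+1}2}$. At a point where $\rho W_\alpha<\eps$, \eqref{est:small} is clear. At any other point, Step \ref{step:weak} and \eqref{eq:core} give $W_\alpha\leq C_1R/\mu_i$ for some $i$ with $\rho_i\leq R\mu_i$. So \eqref{est:small} holds with $K:=1+(C_1R)^{\frac{n+1}2}$.
\end{proof}

\begin{step}\label{step:almost} Let $\gamma:=\frac14$. Then, for all $\alpha$,
\begin{equation}\label{def:theta}
|\pa|\leq C\sum_{i=0}^N\Theta_i,\hbox{ where }\Theta_i:=\mu_i^{\frac{n-1}2-\gamma}\rho_i^{2\gamma+1-n}\rho^{-\gamma}.
\end{equation}
\end{step}
\begin{proof} By \eqref{hyp:L},
\begin{equation}\label{est:Dpsi}
|D\pa|+|\pa|\leq(L+1)\left(1+|\pa|^{\crit-1}\right).
\end{equation}
Let $\eps_0=\eps_0(N,\gamma)$ be given by Theorem \ref{th:hardy} below. We apply Step \ref{step:small} with $\eps:=\eps_0/(L+1)$. After enlarging $K$ and $R$, the term $i=0$ absorbs the constant in \eqref{est:Dpsi}. So $\pa$ satisfies the assumption of Theorem \ref{th:hardy} with constants independent of $\alpha$, and \eqref{def:theta} follows.
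\end{proof}

\begin{step} We have $|\pa|\leq C\sum_{i=0}^NB_i$ for all $\alpha$, that is, \eqref{est:c0} holds.
\end{step}
\begin{proof} Set $\tau:=\gamma(\crit-1)$. Since $\crit-1\leq3$, we have $\tau\leq\frac34$. Moreover,
$$\Theta_i^{\crit-1}=\mu_i^{\frac{n+1}2-\tau}\rho_i^{-(n+1-2\tau)}\rho^{-\tau}.$$
Let $\I$ be the operator defined in \eqref{def:I}. Lemma \ref{lem:int}(b), with $b=n+1-2\tau$, gives
$$\I\left(\Theta_i^{\crit-1}\right)\leq C\mu_i^{\frac{n+1}2-\tau}\mu_i^{\tau-1}\rho_i^{1-n}=CB_i.$$
Also, $\I(1)\leq CB_0$. We conclude by inserting \eqref{est:Dpsi} and \eqref{def:theta} into \eqref{est:green}.
\end{proof}

\section{Dirac operators with a Hardy potential}\label{sec:hardy}
In this section, $x_0,\dots,x_N\in M$ and $\mu_0,\dots,\mu_N\in(0,1]$ are arbitrary. We define $\rho_i$, $\rho$, $B_i$ and $\Theta_i$ by \eqref{def:rho} and \eqref{def:theta}, now for any $\gamma\in(0,\frac{n-1}2)$. No constant depends on the $x_i$'s or the $\mu_i$'s. For $u\geq0$, we set
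\begin{equation}\label{def:I}
\I u(x):=\int_Md_g(x,y)^{1-n}u(y)\,dv_g(y).
\end{equation}
By Theorem \ref{th:reg}(b), there is $C_G>0$ such that
\begin{equation}\label{est:green}
|\psi|\leq C_G\,\I\left(|D\psi|+|\psi|\right)\hbox{ for all }\psi\in C^1(M,\SB).
\end{equation}
The next theorem plays the role of the estimates on the Green's function in \cite{robert1}.

\begin{theorem}\label{th:hardy} Let $N\geq0$ and $0<\gamma<\frac{n-1}2$. There is $\eps_0=\eps_0(N,\gamma)>0$ with the following property. If $K,R\geq1$ and $\psi\in C^1(M,\SB)$ satisfy
$$|D\psi|+|\psi|\leq\frac{\eps_0}\rho|\psi|+K\sum_{i=0}^N\mu_i^{-\frac{n+1}2}{\bf 1}_{\{\rho_i\leq R\mu_i\}}\hbox{ in }M,$$
then $|\psi|\leq C(N,\gamma,K,R)\sum_{i=0}^N\Theta_i$ in $M$.
\end{theorem}

Its proof uses two integral estimates.

\begin{lemma}\label{lem:int} Let $i\in\{0,\dots,N\}$.
\begin{itemize}
\item[(a)] If $b\geq0$, $\gamma>0$ and $b+\gamma<n-1$, then $\I(\rho_i^{-b}\rho^{-1-\gamma})\leq C\rho_i^{-b}\rho^{-\gamma}$.
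\item[(b)] If $0\leq\tau<1$ and $b+\tau>n$, then $\I(\rho_i^{-b}\rho^{-\tau})\leq C\mu_i^{n-b-\tau}\rho_i^{1-n}$.
\end{itemize}
\end{lemma}
\begin{proof} Let $\beta,\beta'\geq0$ with $\beta+\beta'<n$. For every ball $\mathcal B$ of radius $s$ and all $z,z'\in M$, we have
\begin{equation}\label{est:ball}
\int_{\mathcal B}d_g(\cdot,z)^{-\beta}d_g(\cdot,z')^{-\beta'}\leq Cs^{n-\beta-\beta'}.
\end{equation}
Indeed, the integrand is at most $d_g(\cdot,z)^{-\beta-\beta'}+d_g(\cdot,z')^{-\beta-\beta'}$. Since $\rho^{-\beta}\leq\sum_j\rho_j^{-\beta}$, it suffices to bound the left-hand sides of (a) and (b) with $\rho$ replaced by one function $\rho_j$. We fix $x\in M$.

\smallskip\noindent{\it Proof of (a).} Let $t_j:=\rho_j(x)$. On $B_{t_j/2}(x)$, we have $\rho_j\geq t_j/2$. Outside this ball, we have $\max\{t_j,\rho_j\}\leq3d_g(x,\cdot)$. Therefore
\begin{equation}\label{est:one}
\I(\rho_j^{-1-\gamma})(x)\leq Ct_j^{-\gamma}+Ct_j^{1-n}\int_{\{\rho_j\leq t_j\}}\rho_j^{-1-\gamma}+C\int_{\{\rho_j>t_j\}}\rho_j^{-n-\gamma}\leq Ct_j^{-\gamma}.
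\end{equation}
Now let $t:=\rho_i(x)$, and split the integral $\I(\rho_i^{-b}\rho_j^{-1-\gamma})(x)$. By \eqref{est:one}, the region $\{\rho_i\geq t/2\}$ contributes at most $Ct^{-b}t_j^{-\gamma}$. The region $\{\rho_i<t/2\}$ lies in $B_t(x_i)$, and $d_g(x,\cdot)\geq t/2$ there. By \eqref{est:ball}, it contributes at most $Ct^{1-n}t^{n-b-1-\gamma}=Ct^{-b-\gamma}$. Since $t\geq\rho(x)$ and $t_j\geq\rho(x)$, we obtain (a).

\smallskip\noindent{\it Proof of (b).} Let $t:=\rho_i(x)$. We split $M$ into the shells $\{s\leq\rho_i<2s\}$, where $s=2^l\mu_i$ and $l\geq0$. If $s\leq t/4$, then $d_g(x,\cdot)\geq t/2$ on the shell, which contributes at most $Ct^{1-n}s^{n-b-\tau}$ by \eqref{est:ball}. If $s>t/4$, we use \eqref{est:ball} with the exponents $n-1$ and $\tau$, and the shell contributes at most $Cs^{1-b-\tau}$. Summing the two geometric series, we get the bound
$$Ct^{1-n}\left(\mu_i^{n-b-\tau}+t^{n-b-\tau}\right).$$
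This gives (b), because $t\geq\mu_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:hardy}] Set $\Theta:=\sum_i\Theta_i$. Lemma \ref{lem:int}(a), with $b=n-1-2\gamma$, gives $\I(\Theta/\rho)\leq C_2\Theta$ for some $C_2=C_2(N,\gamma)$. Next,
$$\I\left(\mu_i^{-\frac{n+1}2}{\bf 1}_{\{\rho_i\leq R\mu_i\}}\right)\leq C(R)B_i\leq C(R)\Theta_i.$$
The first inequality follows from Lemma \ref{lem:int}(b) with $\tau=0$ and $b=n+1$, since ${\bf 1}_{\{\rho_i\leq R\mu_i\}}\leq(R\mu_i/\rho_i)^{n+1}$. The second holds because $B_i/\Theta_i=(\mu_i\rho/\rho_i^2)^\gamma\leq1$.

The number $m:=\max_M|\psi|/\Theta$ is finite, since $\psi$ and $\Theta>0$ are continuous. By \eqref{est:green} and the two estimates above,
$$m\leq C_GC_2\eps_0m+C_GKC(R).$$
The theorem follows with $\eps_0:=(2C_GC_2)^{-1}$.
\end{proof}

\section{Pohozaev identity for Dirac operators}\label{sec:poho}
We write $\mathcal R$ for the curvature of $(\SB,\nabla)$ and $(e_j)_j$ for a local orthonormal frame.

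\begin{lemma}\label{lem:poho} For every smooth vector field $Y$ and every $\psi\in C^1(M,\SB)$,
\begin{multline}\label{id:poho}
\re\int_M\left(2\langle D\psi,\nabla_Y\psi\rangle+(\mathrm{div}\,Y)\langle D\psi,\psi\rangle\right)\\
=\re\sum_{j=1}^n\int_M\langle e_j\cdot\nabla_{\nabla_{e_j}Y}\psi+e_j\cdot\mathcal R(e_j,Y)\psi,\psi\rangle.
\end{multline}
\end{lemma}
\begin{proof} By density, we may assume that $\psi$ is smooth. Since the Clifford multiplication is parallel,
$$D\nabla_Y\psi-\nabla_YD\psi=\sum_j\left(e_j\cdot\nabla_{\nabla_{e_j}Y}\psi+e_j\cdot\mathcal R(e_j,Y)\psi\right).$$
We multiply by $\psi$ and integrate. The identity follows because $D$ is symmetric and the formal adjoint of $\nabla_Y$ is $-\nabla_Y-\mathrm{div}\,Y$.
\end{proof}

Let $z\in M$ and $0<r<i_g(M)/4$. We fix a smooth function $\eta:\rr\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,+\infty)$. We set $\chi:=\eta(d_g(z,\cdot)/r)$ and $\mathcal A:=B_{2r}(z)\setminus B_r(z)$.

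\begin{proposition}\label{prop:poho} Let $\psi\in C^1(M,\SB)$ solve \eqref{eq:T}, with $\Vert H\Vert_{C^1}\leq L_0$. Write $s:=|\psi|$ and $Q:=|\psi||\nabla\psi|+f_T(s)s^2$. Then
\begin{multline}\label{est:poho}
\left|\int_M\chi\left(\langle H\psi,\psi\rangle+2nF_T(s)-(n-1)f_T(s)s^2\right)\right|\\
\leq Cr\int_M\chi s^2+Cr^2\int_MQ+C\int_{\mathcal A}Q,
\end{multline}
where $C$ is independent of $z$, $r$, $T$, $H$ and $\psi$.
\end{proposition}
\begin{proof} We take $Y:=\frac12\chi\nabla d_g(z,\cdot)^2$ in \eqref{id:poho}. The Hessian of $\frac12d_g(z,\cdot)^2$ is $g+O(d_g(z,\cdot)^2)$. Hence
$$|Y|\leq2r\chi\hbox{ and }\nabla Y=\chi\,\mathrm{Id}+Z,\hbox{ where }|Z|\leq Cr^2+C{\bf 1}_{\mathcal A}.$$
By the equation,
$$2\re\langle D\psi,\nabla_Y\psi\rangle=Y\left(\langle H\psi,\psi\rangle+2F_T(s)\right)-\langle(\nabla_YH)\psi,\psi\rangle.$$
After an integration by parts, the left-hand side of \eqref{id:poho} is therefore
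$$\int_M(n\chi+\mathrm{tr}\,Z)\left(f_T(s)s^2-2F_T(s)\right)+O\left(r\int_M\chi s^2\right).$$
Its right-hand side is
$$\int_M\chi\left(\langle H\psi,\psi\rangle+f_T(s)s^2\right)+O\left(\int_M|Z||\psi||\nabla\psi|+r\int_M\chi s^2\right).$$
We equate the two expressions and use that $0\leq f_T(s)s^2-2F_T(s)\leq Q$, by \eqref{ineq:F}.
\end{proof}

\section{Consequences of the Pohozaev identity: proof of Theorem \ref{th:bound}}\label{sec:appli}
Suppose that the theorem fails. Then there are $H_\alpha$ and $T_\alpha$, all in the same case (i), (ii) or (iii), and corresponding solutions $\pa$ with $J_{T_\alpha}(\pa)\leq E$ and $\Vert\pa\Vert_\infty\to+\infty$. By Lemma \ref{lem:energy}, Theorem \ref{th:c0} applies, and $N\geq1$ because $(\pa)_\alpha$ is unbounded. After extracting and relabeling, we have $\mu_\alpha:=\mu_{1,\alpha}\geq\mu_{i,\alpha}$ for all $1\leq i\leq N$.

We set $q:=2$ in cases (i) and (iii), and $q:=p$ in case (ii). In all cases, $q\geq2$ and $q>\frac{n+1}{n-1}$. Equivalently,
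\begin{equation}\label{def:sigma}
\sigma:=n-q\,\frac{n-1}2\hbox{ satisfies }\sigma\leq1\hbox{ and }\sigma<\frac{n-1}2.
\end{equation}
We fix $\delta\in(0,1)$. Only the constants written $C_\delta$ depend on $\delta$.

\subsection{Choice of the radius} For $r=16^{-l}\delta\sqrt{\mu_\alpha}$ with $0\leq l\leq N-1$, the $N$ annuli $\{r/3\leq d_g(x_{1,\alpha},\cdot)\leq3r\}$ are pairwise disjoint. So one of them contains none of the $N-1$ points $x_{2,\alpha},\dots,x_{N,\alpha}$. Let $r_\alpha$ be the corresponding radius. We apply Proposition \ref{prop:poho} to $\pa$ with $z=x_{1,\alpha}$ and $r=r_\alpha$.

\subsection{The terms on the annulus} Let $\mathcal A':=\{r_\alpha/2\leq d_g(x_{1,\alpha},\cdot)\leq5r_\alpha/2\}$. Each point of $\mathcal A'$ is at distance at least $r_\alpha/6$ from $x_{1,\alpha},\dots,x_{N,\alpha}$. By \eqref{est:c0},
$$|\pa|\leq C+C\mu_\alpha^{\frac{n-1}2}r_\alpha^{1-n}\leq C_\delta\hbox{ in }\mathcal A'.$$
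Then $|D\pa|\leq C_\delta$ in $\mathcal A'$ as well. Theorem \ref{th:reg}(a), applied to $\pa$ multiplied by a cutoff function, gives
$$\int_{\mathcal A}|\nabla\pa|^2\leq C\int_{\mathcal A'}\left(|D\pa|^2+r_\alpha^{-2}|\pa|^2\right)\leq C_\delta r_\alpha^{n-2}.$$
By the Cauchy--Schwarz inequality,
\begin{equation}\label{est:A}
\int_{\mathcal A}Q\leq C_\delta r_\alpha^{n-1}\leq C_\delta\mu_\alpha^{\frac{n-1}2}.
\end{equation}

\subsection{The curvature term} By \eqref{bnd:energy},
\begin{equation}\label{est:curv}
r_\alpha^2\int_MQ\leq L\delta^2\mu_\alpha.
\end{equation}

\subsection{The main term} Let $P_\alpha$ be the expression that multiplies $\chi$ on the left-hand side of \eqref{est:poho}. By \eqref{ineq:F}, we have $P_\alpha\geq L_0^{-1}|\pa|^2$ in case (i), and $P_\alpha\geq a\kappa_p|\pa|^p-L_0|\pa|^2$ in case (ii). In case (iii), $P_\alpha=\langle H_\alpha\pa,\pa\rangle\leq-L_0^{-1}|\pa|^2$.

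In cases (i) and (iii), the term $Cr_\alpha\int_M\chi|\pa|^2$ is absorbed because $r_\alpha\to0$. In case (ii), we absorb all the quadratic terms by using that $s^2\leq\eps s^p+C(\eps)$ for every $\eps>0$. In each case, \eqref{est:poho}, \eqref{est:A} and \eqref{est:curv} give, for large $\alpha$,
\begin{equation}\label{est:up}
\int_{B_{r_\alpha}(x_{1,\alpha})}|\pa|^q\leq C\delta^2\mu_\alpha+C_\delta\mu_\alpha^{\frac{n-1}2}.
\end{equation}
Let $\Psi_1$ be the profile of the first peak, and fix $R>0$ such that $\Psi_1\not\equiv0$ on $B_R(0)$. Since $r_\alpha/\mu_\alpha\to+\infty$ and $q<\crit$, a change of variable gives
\begin{equation}\label{est:low}
\int_{B_{r_\alpha}(x_{1,\alpha})}|\pa|^q\geq\mu_\alpha^\sigma\left(\int_{B_R(0)}|\Psi_1|^q\,dX+o(1)\right).
\end{equation}

\subsection{Conclusion} We combine \eqref{est:up} and \eqref{est:low}, divide by $\mu_\alpha^\sigma$, and let $\alpha\to\infty$. By \eqref{def:sigma}, we obtain
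$$0<\int_{B_R(0)}|\Psi_1|^q\,dX\leq C\delta^2.$$
This is false for small $\delta$, and Theorem \ref{th:bound} is proved.\qed

\section{Construction of the solutions: proof of Theorem \ref{th:mult}}\label{sec:minmax}
We apply the Lusternik--Schnirelmann theory, in the form given by Clark \cite{clark}, to Galerkin approximations of $J_T$ with $T<\infty$. The properties of the Krasnoselskii genus, written $\gen$, can be found in \cite{rabinowitz}.

We expand spinors as $\psi=\sum_\nu\psi_\nu$ along the eigenspaces of $A$, where $\nu$ runs over the spectrum. We endow $\HH:=H^{1/2}(M,\SB)$ with the equivalent norm given by $\Vert\psi\Vert^2:=\sum_\nu(1+|\nu|)\Vert\psi_\nu\Vert_2^2$. The embedding $\HH\subset L^p$ is compact. For $T<\infty$, we have $f_T(s)\leq(a+T^{\crit-p})s^{p-2}$. So $J_T$ is an even $C^1$ functional on $\HH$, and its critical points are $C^1$ solutions of \eqref{eq:T} by Theorem \ref{th:reg}(d). Theorem \ref{th:bound} therefore has the following consequence:
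\begin{equation}\label{eq:true}
\begin{array}{l}
\hbox{if }\max\{1,C_E\}\leq T<\infty,\hbox{ every critical point of }J_T\hbox{ with }J_T(\psi)\leq E\\
\hbox{solves \eqref{eq:T} for }T=\infty,\hbox{ and }J_\infty(\psi)=J_T(\psi).
\end{array}
\end{equation}
For $l\in\mathbb N$, let $X_l$ be the sum of the eigenspaces with $|\nu|\leq l$, and let $J_T^l$ be the restriction of $J_T$ to $X_l$.

\subsection{Compactness of the approximations}
\begin{lemma}\label{lem:ps} Let $l\to\infty$ along a sequence, let $T_l\to T\in[1,\infty)$, and let $\psi_l\in X_l$. Assume that $J_{T_l}(\psi_l)\to c$ and $\Vert\nabla J^l_{T_l}(\psi_l)\Vert\to0$. Then a subsequence of $(\psi_l)_l$ converges in $\HH$ to a critical point of $J_T$ at level $c$.
\end{lemma}
\begin{proof} We test the gradient against $\psi_l$. With \eqref{ineq:F} and \eqref{ineq:f}, this gives $\Vert\psi_l\Vert_p^p\leq C(1+\Vert\psi_l\Vert)$. We then test it against $\sum_\nu\mathrm{sgn}(\nu)(\psi_l)_\nu\in X_l$, and get
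$$\Vert\psi_l\Vert^2\leq\Vert\psi_l\Vert_2^2+C\Vert\psi_l\Vert_p^{p-1}\Vert\psi_l\Vert+o(\Vert\psi_l\Vert)\leq C(1+\Vert\psi_l\Vert)^{2-\frac1p}.$$
So $(\psi_l)_l$ is bounded in $\HH$, and a subsequence converges in $L^p$. Along it, $f_{T_l}(|\psi_l|)\psi_l$ converges in $L^{\frac p{p-1}}$, hence in $\HH^*$.

Up to a term that tends to $0$ in $\HH^*$, $A\psi_l$ is the spectral projection of $f_{T_l}(|\psi_l|)\psi_l$ on $X_l$. Thus $A\psi_l$ converges in $\HH^*$, and $\psi_l$ converges in $\HH$. We conclude by passing to the limit.
\end{proof}

\subsection{The min-max values} Let $(\varphi_j)_{j\geq1}$ be an orthonormal basis, over $\rr$, of the positive spectral subspace of $A$. We choose it so that $\varphi_{2m-1}$ and $\varphi_{2m}$ are eigenspinors for $\lambda_m$. Let $d_l$ be the number of $\varphi_j$'s that belong to $X_l$. For $1\leq j\leq d_l$, we define
$$c_j^l(T):=\sup\left\{\min_\Sigma J_T:\ \Sigma\subset X_l\setminus\{0\}\hbox{ compact},\ \Sigma=-\Sigma,\ \gen(\Sigma)\geq d_l-j+1\right\}.$$
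These numbers are nondecreasing in $j$.

\begin{lemma}\label{lem:minmax} Let $1\leq T<\infty$.
\begin{itemize}
\item[(a)] We have $c_j^l(T)\geq b_j(T)>0$, where $b_j(T)$ is independent of $l$ and tends to $+\infty$ as $j\to\infty$.
\item[(b)] If $j\leq2m$ and $T\geq\lambda_m^{\frac{n-1}2}$, then $c_j^l(T)\leq E_m$.
\item[(c)] The number $c_j^l(T)$ is a critical value of $J_T^l$, and it is continuous in $T$.
\end{itemize}
\end{lemma}
\begin{proof} (a) Let $\beta_j$ be the norm of the embedding into $L^p$ of the closed real span of $\{\varphi_k,\ k\geq j\}$. By compactness, $\beta_j\to0$. On this span,
$$J_T(\psi)\geq c\Vert\psi\Vert^2-C(T)\beta_j^p\Vert\psi\Vert^p.$$
Let $b_j(T)$ be the maximum of the right-hand side as a function of $\Vert\psi\Vert$. We take for $\Sigma$ the sphere of the maximizing radius in $\mathrm{span}_\rr(\varphi_j,\dots,\varphi_{d_l})$. It has genus $d_l-j+1$.

\smallskip\noindent(b) Every admissible $\Sigma$ meets the orthogonal complement of $\mathrm{span}_\rr(\varphi_{j+1},\dots,\varphi_{d_l})$ in $X_l$, since otherwise $\gen(\Sigma)\leq d_l-j$. On this complement,
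$$J_T(\psi)\leq\int_M\left(\frac{\lambda_m}2|\psi|^2-F_T(|\psi|)\right).$$
For $s\leq T$, we have $\frac{\lambda_m}2s^2-F_T(s)\leq\frac{\lambda_m}2s^2-\frac{s^{\crit}}{\crit}\leq\frac{\lambda_m^n}{2n}$. For $s\geq T$, we have $f_T(s)\geq T^{\frac2{n-1}}\geq\lambda_m$, so that $\frac{\lambda_m}2s^2-F_T(s)$ is nonincreasing. This gives (b).

\smallskip\noindent(c) We have $J_T\leq J_1$, and $J_1\to-\infty$ at infinity in the finite-dimensional space $X_l$ because $p>2$. So $J_T^l$ satisfies the Palais--Smale condition. Since $c_j^l(T)>0=J_T(0)$, Clark's theorem \cite{clark,rabinowitz}, applied to $-J_T^l$, shows that $c_j^l(T)$ is a critical value.

By (a), the supremum is unchanged if we only consider the sets $\Sigma$ contained in $X_l\cap\{J_1\geq0\}$. This set is compact and independent of $T$, and $J_T(\psi)$ is continuous in $(T,\psi)$. Hence $c_j^l$ is continuous.
\end{proof}

\subsection{Counting the orbits} We fix $m\geq1$ and a finite $T\geq\max\{1,C_{E_m},\lambda_m^{\frac{n-1}2}\}$. Along a subsequence of $l$'s, $c_j^l(T)\to c_j$ for each $j\leq2m$. By Lemmas \ref{lem:ps} and \ref{lem:minmax} and by \eqref{eq:true}, the numbers
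$$0<c_1\leq\cdots\leq c_{2m}\leq E_m$$
are energies of solutions of \eqref{eq:T} with $T=\infty$. We may assume that there are finitely many orbits with energy in $(0,E_m]$. It then suffices to show that $c_j<c_{j+2}$ for $j\leq2m-2$, since $c_1,c_3,\dots,c_{2m-1}$ are then $m$ distinct energies.

Suppose that $c_j=c_{j+2}=c$. By \eqref{eq:true}, the critical set $\mathcal K$ of $J_T$ at level $c$ is a finite union of disjoint orbits. It admits an odd continuous map to the circle, so $\gen(\mathcal K)\leq2$. Let $\mathcal U_\delta$ be the open $\delta$-neighborhood of $\mathcal K$ in $\HH$. We fix $\delta>0$ so small that the closure of $\mathcal U_{3\delta}$ has genus at most $2$. By Lemma \ref{lem:ps}, there is $\beta>0$ such that, for large $l$,
$$\Vert\nabla J_T^l\Vert\geq\beta\hbox{ on }\left(X_l\cap\{|J_T-c|\leq\beta\}\right)\setminus\mathcal U_\delta.$$
We apply the equivariant quantitative deformation lemma \cite[Lemmas 2.3 and 3.1]{willem} to $-J_T^l$. It provides $\eps\in(0,c)$, independent of $l$, and an odd continuous map $h_l:X_l\to X_l$ that sends $(X_l\cap\{J_T\geq c-\eps\})\setminus\mathcal U_{3\delta}$ into $\{J_T\geq c+\eps\}$.

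For large $l$, there is a set $\Sigma$, admissible for $c_j^l(T)$, on which $J_T\geq c-\eps$. By the subadditivity and the monotonicity of the genus, $h_l(\Sigma\setminus\mathcal U_{3\delta})$ has genus at least $d_l-j-1$. Hence $c_{j+2}^l(T)\geq c+\eps$ for large $l$, which contradicts $c_{j+2}=c$. The first assertion of Theorem \ref{th:mult} is proved.

\subsection{Solutions of large energy} Suppose that, for some $E>0$, all the solutions of \eqref{eq:T} with $T=\infty$ have energy less than $E$. Set $T_0:=\max\{1,C_E\}$. By \eqref{eq:true}, $E$ is not a critical value of $J_T$ for any finite $T\geq T_0$.

By Lemma \ref{lem:minmax}(a), we can choose $m$ such that $b_{2m}(T_0)>E$. We then set $T_1:=\max\{T_0,C_{E_m},\lambda_m^{\frac{n-1}2}\}$. By Lemma \ref{lem:ps}, for large $l$, $E$ is not a critical value of $J_T^l$ for any $T\in[T_0,T_1]$. By Lemma \ref{lem:minmax}(c), the continuous function $c_{2m}^l$ does not take the value $E$ on $[T_0,T_1]$. Since $c_{2m}^l(T_0)>E$, it follows that
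$$E<c_{2m}^l(T_1)\leq E_m.$$
We let $l\to\infty$. By Lemma \ref{lem:ps} and \eqref{eq:true}, we obtain a solution of \eqref{eq:T} with $T=\infty$ and with energy in $[E,E_m]$. This contradicts our assumption and completes the proof of Theorem \ref{th:mult}.\qed

\appendix
\section{Regularity theorems}
\begin{theorem}\label{th:reg} Let $n\geq2$.
\begin{itemize}
\item[(a)] For $1<s<\infty$ and $0<\theta<1$, we have
$$\Vert\psi\Vert_{W^{1,s}}\leq C\left(\Vert D\psi\Vert_s+\Vert\psi\Vert_s\right)\hbox{ and }\Vert\psi\Vert_{C^{1,\theta}}\leq C\left(\Vert D\psi\Vert_{C^{0,\theta}}+\Vert\psi\Vert_\infty\right),$$
and the left-hand sides are finite whenever the right-hand sides are. The interior versions of these estimates hold uniformly for operators whose coefficients converge smoothly to those of a Euclidean Dirac operator.
\item[(b)] The operator $D-i$ is invertible, and its Green's function satisfies $|G(x,y)|\leq Cd_g(x,y)^{1-n}$.
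\item[(c)] If $\Psi\in L^{\crit}(\rn)$ and $D_\xi\Psi\in L^{2_\sharp}(\rn)$, then $\Vert\Psi\Vert_{\crit}\leq C(n)\Vert D_\xi\Psi\Vert_{2_\sharp}$.
\item[(d)] If $T<\infty$, every weak solution $\psi\in H^{1/2}$ of \eqref{eq:T} is of class $C^1$.
\end{itemize}
\end{theorem}
\begin{proof} Points (a) and (b) are classical, see \cite{LM,taylor}. Indeed, $D$ is elliptic and self-adjoint, so $(D-i)^{-1}$ is a pseudodifferential operator of order $-1$.

For (c), let $\Gamma$ be the fundamental solution of $D_\xi$, which satisfies $|\Gamma(X)|\leq C(n)|X|^{1-n}$. By the Hardy--Littlewood--Sobolev inequality, $\Vert\Gamma*D_\xi\Psi\Vert_{\crit}\leq C(n)\Vert D_\xi\Psi\Vert_{2_\sharp}$. The difference $\Psi-\Gamma*D_\xi\Psi$ is harmonic and belongs to $L^{\crit}(\rn)$, so it vanishes.

For (d), we have $\psi\in L^{\crit}$ and $|D\psi|\leq C(1+|\psi|^{p-1})$ with $p<\crit$. Finitely many applications of (a) and of Sobolev's inequality show that $\psi\in W^{1,s}$ for all $s<\infty$. Since $\psi\mapsto f_T(|\psi|)\psi$ is locally Lipschitz, $D\psi$ is H\"older continuous, and (a) gives $\psi\in C^{1,\theta}$.
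\end{proof}

\end{document}
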